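\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\oh}{\mathcal O}
\newcommand{\n}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathfrak a}
\newcommand{\B}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[A Weyl bound for $n$-th order twists]{A Weyl bound for the double Dirichlet series of $n$-th order twists}
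\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_1(s,w)$ be the double Dirichlet series formed from the Hecke characters of order $n\ge3$ of a number field of degree $d$, and let $C$ be its analytic conductor. We prove the Weyl bound $Z_1(s,w)\ll C^{1/6+\eps}$ uniformly on $\Re s=\Re w=1/2$, and for $n\ge4$ we obtain an exponent below $1/6$. For $s=1/2$ the bound is $|w|^{nd/(2n+2)+\eps}$, where the previous exponent was $nd/4-d/12$. The main tool is an amplified mean square inequality for incomplete metaplectic Eisenstein series.
\end{abstract}

\maketitle

\section{Introduction}

The growth of a double Dirichlet series on its critical plane measures cancellation across a whole family of $L$-values. It is usually estimated by opening the $L$-functions and applying a large sieve. In this paper we use instead the transformation of the power residue symbol under $SL_2$, which gives much stronger bounds for characters of higher order.

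Let $n\ge3$ and let $K$ be a number field of degree $d$ containing the $n$-th roots of unity. Fix a finite set $S$ of primes and an ideal $\cc$ as in Section \ref{sec2}, and let $\chi_\A$ be the $n$-th order Hecke character attached to an integral ideal $\A$ prime to $S$. For ray class characters $\psi,\psi'$ modulo $\cc$ of order dividing $n$, Friedberg, Hoffstein and Lieman \cite{FHL} introduced and continued the series
\begin{equation}\label{Z}
Z_1(s,w;\psi,\psi')=\sum_{\g}\frac1{\n\g^{n(s+w-1)+1}}\sum_{(\A,\B)=1}\frac{\chi_\A(\B)\psi(\B)\psi'(\A)}{\n\A^w\,\n\B^s}.
\end{equation}
Here all ideals are integral and prime to $S$.\footnote{This is the series $\sum_\A L^*(s,\psi,\A)\psi'(\A)\n\A^{-w}$ of \cite[(1.3)]{BGL}. Indeed, fix $\B_1=\g$ in the correction factor \cite[(1.2)]{BGL}. The sum over $\B_3$ then removes the remaining Euler factors at the primes dividing $\A\g^{-n}$.} Write $s=1/2+it$, $w=1/2+iu$, and
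\[
T=(1+|t|)^d,\quad U=(1+|u|)^d,\quad V=(1+|t+u|)^d,\quad C=TUV^{n-1}.
\]
The convexity bound is $C^{1/4+\eps}$. Blomer, Goldmakher and Louvel \cite[Theorems 1.1 and 1.2]{BGL} proved
\begin{equation}\label{old}
Z_1(1/2,w)\ll|w|^{\frac{nd}4-\frac d{12}+\eps},\qquad Z_1(s,w)\ll C^{\frac14-\frac1{12(n+1)}+\eps},
\end{equation}
by means of a large sieve for $n$-th order characters. That sieve is now known to be optimal for $n=3$ \cite{DR,dFDH}, and de Faveri \cite{dF} has improved it for $n\ge4$. His inequality can be used to sharpen \eqref{old}. However, the argument of \cite{BGL} involves a sum of length $|w|^{(n-1)d/2}$ when $s=1/2$, so no large sieve can take it below $|w|^{(n-1)d/4}$. We pass this limit for every $n$.

\begin{thm}\label{thm1}
For $\Re w=1/2$ and $\eps>0$ we have
\[
Z_1(1/2,w;\psi,\psi')\ll|w|^{\frac d2-\frac d{2n+2}+\eps}.
\]
\end{thm}

For $n=3$ the exponent drops from $2d/3$ to $3d/8$, and for $n=4$ from $11d/12$ to $2d/5$. It stays below $d/2$ however large $n$ is. Theorem \ref{thm1} is a special case of the following uniform estimate.

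\begin{thm}\label{thm2}
For $\Re s=\Re w=1/2$ and $\eps>0$ we have
\begin{equation}\label{main}
Z_1(s,w;\psi,\psi')\ll C^\eps\Big((TU)^{1/6}+(TUV^{2n-1})^{\frac1{4n+4}}\Big).
\end{equation}
The second term in the bracket is at most $C^{1/(2n+2)}$. In particular,
\[
Z_1(s,w;\psi,\psi')\ll C^{1/6+\eps}.
\]
\end{thm}

A bound of Weyl strength was proved for quadratic characters over $\mathbb Q$ by Blomer \cite{Bl}; see \cite{GZ} for quadratic characters over $\mathbb Q(i)$. The right side of \eqref{main} comes close to $C^{1/6}$ only near the line $t+u=0$. A further argument gives a saving there too, provided $n\ge4$.

\begin{thm}\label{thm3}
If $n\ge4$, there is $\delta_0=\delta_0(n,K)>0$ such that
\[
Z_1(s,w;\psi,\psi')\ll C^{1/6-\delta_0}\qquad(\Re s=\Re w=1/2).
\]
\end{thm}

Theorem \ref{thm3} uses the large sieve from the preprint \cite{dF}. Theorems \ref{thm1} and \ref{thm2} use no large sieve. We have not been able to prove Theorem \ref{thm3} for $n=3$, and the Lindel\"of bound $C^\eps$ remains open. Blomer's quadratic bound has the shape $(TUV)^{1/6+\eps}$. Theorem \ref{thm2} gives this for every $n$ when $T\asymp U$, but falls short of it when $s=1/2$.

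We briefly describe the method. A smooth piece of \eqref{Z} is the value at the identity of an incomplete Eisenstein series with Kubota's multiplier \cite{Ku}. Once its residual part is removed, the mean square of this series exhibits square root cancellation, whatever the length of the sum. This is why the factor $V^{n-1}$ in the conductor does no harm. To pass from the mean square to a single value we cut the test function into pieces and move all of them into one space of small dimension. What remains is a sum of oscillatory integrals over $2\times2$ matrices.

Several ingredients have precedents. The dimension argument comes from Bernstein and Reznikov \cite{BR}, and the dissection is a group theoretic form of Jutila's Farey arcs \cite{Ju1}. The range $V^3\le TU$, in which the first term of \eqref{main} dominates, matches the range of his Weyl bound for Maass forms in \cite{Ju2}. Amplification followed by matrix counting is in the tradition of \cite{IS,Ne}; here it uses the metaplectic Hecke operators at $n$-th powers, cf.\ \cite{KP}. Mean squares of metaplectic Eisenstein series were used in \cite{dFDH} to average Kubota's Dirichlet series over twists. Exponential sum estimates in the off-diagonal terms were used to pass the Weyl barrier for $GL(2)$ exponential sums in \cite{HMQ}; see \cite{HMSS} for a sub-Weyl bound for $GL(2)$ $L$-functions over $\mathbb Q$.

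\medskip\noindent\textbf{Notation.} Implied constants may depend on $n,K,S,\cc$ and $\eps$, and the value of $\eps$ may change between occurrences. We assume that $C$ is large, and call a quantity negligible if it is $O_A(C^{-A})$ for every $A$. Put $\tau=t+u$ and $M=\max(T,U,V)$. Then $V\le TU$ and $M\asymp\max(T,U)$. For $A>0$ write $A_*=A^{1/d}$. Let $r=d/2$, $K_\infty=K\otimes\R=\C^r$ and $\n x=\prod_\nu|x_\nu|^2$. A relation such as $|x|\asymp A$ with $x\in K_\infty$ is meant at every place $\nu$.

\section{The residue symbol as a function of vectors}\label{sec2}

We use the data of \cite[Appendix II]{BGL}. The set $S$ contains the primes above $n$, and the ring $\oh_S$ of $S$-integers is principal. The ideal $\cc$ has support $S$, and every $x\equiv1\pmod{\cc}$ is an $n$-th power at each place of $S$. In this section ``coprime'' means coprime in $\oh_S$, and $\leg ab$ is the $n$-th power residue symbol of $\oh_S$. The reciprocity law \cite[Exercise 2]{CF} reads
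\begin{equation}\label{rec}
\leg ab=\leg ba[a,b],
\end{equation}
where $[a,b]$ is a product of Hilbert symbols over $S$. It is bimultiplicative, it satisfies $[-a,a]=1$, and it equals $1$ if $a$ or $b$ is $\equiv1\pmod{\cc}$.

To define $\chi_\A(\B)$ for coprime ideals one writes $\A=(x)E\g^n$, with $x\equiv1\pmod{\cc}$, $(\g,\B)=1$, and $E$ in a fixed finite set of ideals with fixed $\oh_S$-generators $m_E$. Then $\chi_\A(\B)=\leg{xm_E}{\B}$.

Fix two ray classes modulo $\cc$, and choose $a_0,b_0\in\oh$ whose prime-to-$S$ parts lie in them. Let $\V$ be the set of coprime row vectors $\y=(y_1,y_2)\in\oh^2$ with $y_1/a_0\equiv y_2/b_0\equiv1\pmod{\cc}$. Let $\U$ be the group of units $\equiv1\pmod{\cc}$. Put
\[
\chi(\y)=\leg{y_2}{y_1}\quad(\y\in\V),\qquad\chi(\y)=0\quad(\y\in K^2\setminus\V).
\]

\begin{lem}\label{ideals}
Taking prime-to-$S$ parts identifies $\U^2\backslash\V$ with the set of coprime pairs $(\A,\B)$ in the two classes. The ratios $\n\A/\n y_1$ and $\n\B/\n y_2$ are constant, and $\chi_\A(\B)$ is a constant multiple of each of $\leg{y_2}{y_1}$ and $\leg{y_1}{y_2}$.
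\end{lem}

\begin{proof}
Only the last assertion needs proof. Up to an $n$-th power, $xm_E$ equals $\epsilon y_1$ for an $S$-unit $\epsilon$ depending only on the class. Hence $\chi_\A(\B)=[\epsilon,b_0]\leg{y_1}{y_2}=[\epsilon a_0,b_0]\leg{y_2}{y_1}$.
\end{proof}

Let $\q$ be a power of $\cc$ so large that the congruences defining $\V$ depend only on $\y$ modulo $\q$. Let $\Gamma\subset SL_2(\oh)$ be the principal congruence subgroup of level $\q$. The next lemma is a form of Kubota's theorem \cite{Ku}.

\begin{lem}\label{kubota}
For $\gamma=\mat abce\in\Gamma$ put $\kappa(\gamma)=\leg ca^{-1}$, which is $1$ if $a$ is a unit. Then $\chi(\y\gamma)=\chi(\y)\kappa(\gamma)$ for $\y\in\V$. In particular $\kappa$ is a character.
\end{lem}

\begin{proof}
Write $\y'=\y\gamma$ and let $\gamma_0=\mat10{c_0}1$ with $c_0\in\q$. By \eqref{rec}, replacing $(\y,\gamma)$ with $(\y\gamma_0,\gamma_0^{-1}\gamma)$ changes neither side. It replaces $c$ with $c-c_0a$, so we may assume that $c$ is nonzero and coprime to $y_1'=ay_1+cy_2$. Then $c,y_1,y_1'$ are pairwise coprime. As $y_1'/y_1\equiv a\equiv1\pmod{\cc}$, reciprocity gives
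\[
\leg{-y_1}{y_1'}=\leg{y_1'}{y_1}=\leg{cy_2}{y_1},\qquad\leg c{y_1'}=\leg{ay_1}c[c,y_1]=\leg ca\leg c{y_1}.
\]
Since $cy_2'=ey_1'-y_1$, the quotient of these two symbols is $\chi(\y')$.
\end{proof}

Let $\varpi\equiv1\pmod{\q}$ be a prime element of norm $q$. Let $\mathcal A(\varpi)$ consist of the matrices
\[
\alpha=\begin{pmatrix}\varpi^k&b\\0&\varpi^{n-k}\end{pmatrix},\qquad0\le k\le n,\quad b\in\q/\varpi^{n-k}\q,
\]
where $\varpi\nmid b$ if $0<k<n$. Put $\lambda_\alpha=\leg b\varpi^k$ if $0<k<n$, and $\lambda_\alpha=1$ otherwise. The lattices $\oh^2\alpha$ are distinct, and $\oh^2/\oh^2\alpha\cong\oh/\varpi^n$.

\begin{lem}\label{hecke}
For $\z\in K^2$ we have
\[
\sum_{\alpha\in\mathcal A(\varpi)}\lambda_\alpha\chi(\z\alpha^{-1})=\chi(\z)+q^n\chi(\varpi^{-n}\z).
\]
\end{lem}

\begin{proof}
Both sides vanish unless $\z$ is integral and satisfies the conditions defining $\V$ away from $\varpi$. Write $z_1=\varpi^\mu z$ with $\varpi\nmid z$, and $\mu'=\operatorname{ord}_\varpi z_2$. The vector $\y=\z\alpha^{-1}$ has $y_1=\varpi^{\mu-k}z$ and $y_2=(z_2-by_1)/\varpi^{n-k}$. It contributes only if it is integral and not divisible by $\varpi$. By \eqref{rec} its contribution is then $\leg{z_2}z$ times
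\[
\leg{bz}\varpi^k\leg{y_2}\varpi^{\mu-k}.
\]
The first factor is omitted if $k\in\{0,n\}$, and the second if $k=\mu$.

If $\min(\mu,\mu')=0$, exactly one $\alpha$ contributes. It has $k=\min(\mu,n)$, and $bz\equiv z_2\pmod\varpi$ if $0<k<n$. We obtain $\chi(\z)$. Assume from now on that $\mu,\mu'\ge1$.

Let $\mu<n$. Then only $k<\mu$ can occur. Integrality fixes $b$ modulo $\varpi^{n-\mu}$, and $y_2$ runs through all classes modulo $\varpi^{\mu-k}$. So the sum vanishes, as does the right side.

Let $\mu>n$. Then $\mu'=n-k$ and $y_2\equiv z_2\varpi^{-\mu'}\pmod\varpi$. The sum over $b$ vanishes unless $k=0$, and in that case it gives $q^n\chi(\varpi^{-n}\z)$.

Let $\mu=n$, and put $k=n-j$ with $0\le j\le\min(\mu',n)$. Apart from the factor $\leg{z_2}z$, the term $j=0$ gives $1$. For $j\ge1$ we have $y_2=z_2\varpi^{-j}-bz$. Since $\leg{-1}\varpi=1$, the sum over $b$ is $-q^{j-1}$ if $j=\mu'<n$, and $q^{j-1}(q-1)$ otherwise. The total is $0$ for $\mu'<n$ and $q^n$ for $\mu'\ge n$, as required.
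\end{proof}

\section{An amplified mean square inequality}

\subsection{Preliminaries}

Let $G=SL_2(K_\infty)$, and let $\mathcal Y$ be the quotient of $(\C^2\setminus\{0\})^r$ by the scalars in $K_\infty$ of norm $1$. The coordinates
\[
H(\y)=\prod_\nu(|y_{1,\nu}|^2+|y_{2,\nu}|^2),\qquad x=y_2/y_1
\]
identify $\mathcal Y$ with $\R_{>0}\times\mathbb P^1(\C)^r$. The $G$-invariant measure is $H\,dH$ times the spherical measure. Up to a constant it equals $\n y_1\,d(\n y_1)\,dx$.

For $\beta\in GL_2(K_\infty)$ put $(\beta F)(\y)=F(\y\beta)$, so that $\|\beta F\|^2=\|F\|^2/\n(\det\beta)$ in $L^2(\mathcal Y)$. The operator $\D=-1-H\partial_H$ commutes with this action and multiplies $H^{-1-z}$ by $z$. For $F\in C_c^\infty(\mathcal Y)$ define the finite sum
\[
\Theta_0(F)=\sum_{\y\in\U\backslash\V}\chi(\y)F(\y),
\]
where $\U$ acts by scalars.

\begin{lem}\label{L2}
There is a polynomial $p$, all of whose zeros are real and positive, with the following property. If $F\in C_c^\infty(\mathcal Y)$ is a function of $H$ times a spherical harmonic, then
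\[
\int_{\Gamma\backslash G}|\Theta_0(g\,p(\D)F)|^2\,dg\ll\|p(\D)F\|^2.
\]
The implied constant does not depend on $F$.
\end{lem}

\begin{proof}
The entries of every vector in $\V$ generate the same ideal of $\oh$, so $\V$ lies in one $SL_2(\oh)$-orbit. It is therefore a finite union of orbits of the arithmetic group $\Gamma'=\ker\kappa$, and $\chi$ is constant on each. Each orbit contributes a multiple of an incomplete Eisenstein series for $\Gamma'$.

Write $p(\D)F=\frac1{2\pi i}\int_{(2)}f(z)H^{-1-z}dz\cdot\phi$, where $\phi$ is a normalized spherical harmonic of degrees $(l_\nu)$. By the inner product formula for such series (\cite[Chapters 4 and 6]{La}, \cite[Chapters II and IV]{HC}), the square of the $L^2$-norm of one of them is a fixed multiple of
\[
\frac1{2\pi i}\int_{(2)}f(z)\Big(\overline{f(-\bar z)}+\varphi(z)\prod_\nu\prod_{j=1}^{l_\nu}\frac{j-z}{j+z}\cdot\overline{f(\bar z)}\Big)dz.
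\]
The double product is the eigenvalue of the normalized intertwining operator on $\phi$. The function $\varphi$ is a diagonal entry of the spherical scattering matrix of $\Gamma'$. By the same references, $\varphi$ is meromorphic in $0\le\Re z\le2$, has finitely many poles there, all in $(0,1]$, is bounded away from these poles, and satisfies $|\varphi|\le1$ on $\Re z=0$.

Choose $p$ so that every $p\varphi$ is holomorphic in this strip. Since $f/p$ is entire and decays rapidly, we may move the contour to $\Re z=0$. The Cauchy--Schwarz inequality and Plancherel's formula finish the proof.
\end{proof}

We fix one such $p$ for all pairs of ray classes, with $p(1/n)=0$. Note that $|p(i\tau)|\asymp V_*^{\deg p}$. Put
\[
\Theta(F)=\Theta_0(p(\D)F)/p(i\tau).
\]
Lemmas \ref{kubota} and \ref{hecke} give
\begin{equation}\label{relations}
\Theta(\gamma F)=\overline{\kappa(\gamma)}\Theta(F),\qquad\sum_{\alpha\in\mathcal A(\varpi)}\lambda_\alpha\Theta(\alpha F)=\Theta(F)+q^n\Theta\big(F(\varpi^n\,\cdot)\big).
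\end{equation}

We call $F$ \emph{admissible}, with parameters $X$ and $Y$, if
\begin{equation}\label{adm}
F(\y)=(\n y_1)^{-w}(\n y_2)^{-s}\,W\Big(\frac{\n y_1}Y,\frac x{X_*}\Big),\qquad\int_{K_\infty}F(y_1,y_2)\,dy_2=0.
\end{equation}
Here $X^{\pm1},Y^{\pm1}\le C^{O(1)}$, and $W$ is supported in a fixed compact subset of $\R_{>0}\times K_\infty^\times$ with each derivative bounded uniformly in all parameters. If $F$ is admissible, so is $p(\D)F/p(i\tau)$. The aim of this section is to prove the following two estimates.

\begin{prop}\label{prop1}
Let $V\le R\le M$ and $1\le L\le(TU)^{1/2}$. If $F$ is admissible and $X\ge(T/U)^{1/2}$, then
\[
|\Theta(F)|^2\ll C^\eps\Big(\frac RL+L^n\Big(\frac{TU}R\Big)^{1/2}\Big).
\]
\end{prop}

\begin{prop}\label{prop2}
Fix a sufficiently small $\eta>0$ and suppose that $V\le T^\eta$. If $F$ is admissible and $X\ge T^{1/100}$, then $|\Theta(F)|^2\ll T^{2/3-\eta+\eps}$.
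\end{prop}

The vanishing integral in \eqref{adm} enters through the next lemma.

\begin{lem}\label{poisson}
Let $F$ be admissible and let $\mathfrak l$ be a fractional ideal with $C^{-O(1)}\le\n\mathfrak l\ll C^{-\eps}X/T$. Then $\sum_{b\in\mathfrak l}F(y_1,y_1(x+b))$ is negligible, uniformly in $y_1$ and $x$.
\end{lem}

\begin{proof}
Apply Poisson summation. The zero frequency vanishes. The difference of two distinct frequencies has norm $\gg1/\n\mathfrak l$, so one of its coordinates is $\gg C^{\eps/d}T_*/X_*$. Each derivative of the summand costs $O(T_*/X_*)$, and the claim follows by partial integration.
\end{proof}

The function $\chi$ is invariant under $x\mapsto x+b$ for $b\in\q$. Hence $\Theta(F)$ is negligible unless
\begin{equation}\label{XT}
X\le C^\eps T,
\end{equation}
and we assume this for the rest of the section.

\subsection{Reduction to a sum over matrices}

Let $F$ be admissible and $V\le R\le M$. Put
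\[
\delta=R_*/M_*,\qquad h=\delta X_*,\qquad m(x)=\begin{pmatrix}1&x\\0&h\end{pmatrix}.
\]
Fix a real $\rho\in C_c^\infty(PGL_2(K_\infty))$ with $\int_G\rho=1$, and let $\tilde\rho(g')=\int_G\rho(g'g)\rho(g)\,dg$. The dissection of $F$ is
\[
F=\int_GF_g\,dg,\qquad F_g(\y)=F(\y)\rho(m(x)g).
\]
For $\beta=\mat abce$ of determinant $D$ define $J(\beta)=\int_G\langle\beta F_{\beta^{-1}g},F_g\rangle\,dg$. The vector $\y\beta$ has coordinate $x'=(b+ex)/(a+cx)$. Computing $m(x)\beta m(x')^{-1}$, we find
\begin{equation}\label{J}
J(\beta)=\int_{\mathcal Y}F(\y\beta)\overline{F(\y)}\,\tilde\rho\begin{pmatrix}a+cx&0\\hc&D/(a+cx)\end{pmatrix}d\y.
\end{equation}

\begin{lem}\label{gram}
Let $\mathcal A\subset GL_2(K)$ be a set of at most $C^{O(1)}$ integral matrices with entries of size at most $C^{O(1)}$. Suppose that their determinants have comparable norms, and let $|\lambda_\alpha|\le1$. Then, up to a negligible error,
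\[
\Big|\sum_{\alpha\in\mathcal A}\lambda_\alpha\Theta(\alpha F)\Big|^2\ll C^\eps R\sum_{\alpha_1,\alpha_2\in\mathcal A}\frac{\lambda_{\alpha_1}\overline{\lambda_{\alpha_2}}}{\n(\det\alpha_2)}\sum_{\gamma\in\Gamma}\kappa(\gamma)J(\alpha_2^{-1}\gamma\alpha_1).
\]
\end{lem}

\begin{proof}
Put $f_g=g^{-1}\sum_\alpha\lambda_\alpha\,\alpha F_{\alpha^{-1}g}$. The sum on the left is $\int_G\Theta(gf_g)\,dg$. We first show that all $f_g$ essentially lie in one space of dimension $O(C^\eps R)$.

If $g\in G$ and $F_g\ne0$, then $g=m_0^{-1}g_0$. Here $m_0=h^{-1/2}m(x_0)$ with $|x_0|\asymp X_*$, and $g_0$ lies in a fixed compact set. We have $g^{-1}F_g=g_0^{-1}(m_0F_g)$ and
\[
(m_0F_g)(\y)=F\big(h^{-1/2}y_1(1,x_0+hx)\big)\,\rho\big(\mat1x01g_0\big).
\]
This is supported where $|x|\ll1$ and $H\asymp Yh^{d/2}$. Multiply it by $H^{1+i\tau}$. By \eqref{adm}, a derivative in $\log H$ then costs $O(1)$, and a derivative on $\mathbb P^1(\C)^r$ costs $O(V_*+\delta T_*)=O(R_*)$. Translation by $g_0^{-1}$ preserves these properties.

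Each $\alpha$ is an element of $G$ times a scalar, and these scalars have comparable norms. Thus every $f_g$ has the same smoothness and is supported in a shell $H\asymp H_0$, with $H_0$ independent of $g$. Also $f_g\ll C^{O(1)}$, and $f_g=0$ unless the entries of $g$ are at most $C^{O(1)}$.

On a larger shell of bounded logarithmic width take the orthonormal basis consisting of the functions
\[
\mathsf e=\mathrm{const}\cdot H^{-1-i\tau+ic_1j}\phi.
\]
Here $c_1>0$ is a constant, $j\in\mathbb Z$, and $\phi$ runs through spherical harmonics of degrees $(l_\nu)$. Let $\tilde{\mathsf e}$ be $\mathsf e$ times a fixed smooth function of $H/H_0$ that is supported in the larger shell and equals $1$ on the smaller one. Then $f_g=\sum\langle f_g,\mathsf e\rangle\tilde{\mathsf e}$, and for every $A$
\[
\langle f_g,\mathsf e\rangle\ll_AC^{O(1)}\big(1+|j|+\max_\nu l_\nu/R_*\big)^{-A},
\]
where the power of $C$ is independent of $A$. Estimating $\Theta(g\tilde{\mathsf e})$ trivially, we may discard all terms except those with $|j|\le C^\eps$ and $l_\nu\le C^\eps R_*$. There remain $O(C^\eps R)$ basis vectors. For each of them Lemma \ref{L2} gives $\int_{\Gamma\backslash G}|\Theta(g\tilde{\mathsf e})|^2dg\ll C^\eps$.

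By \eqref{relations}, their contribution is
\[
\sum_{\mathsf e}\int_{\Gamma\backslash G}\Theta(g\tilde{\mathsf e})\Big\langle\sum_{\gamma\in\Gamma}\overline{\kappa(\gamma)}f_{\gamma g},\mathsf e\Big\rangle dg.
\]
By the inequalities of Cauchy--Schwarz and Bessel, the square of this is
\[
\ll C^\eps R\int_{\Gamma\backslash G}\Big\|\sum_\gamma\overline{\kappa(\gamma)}f_{\gamma g}\Big\|^2dg=C^\eps R\sum_\gamma\kappa(\gamma)\int_G\langle f_{\gamma^{-1}g},f_g\rangle\,dg.
\]
Insert the definition of $f_g$ and substitute $g\mapsto\alpha_2g$ in $PGL_2(K_\infty)$. This gives the lemma.
\end{proof}

\subsection{Oscillatory integrals and counting}

Let $\beta=\mat abce\in GL_2(K)$ with $|D|\asymp1$. Put $b'=b/X_*$, $c'=cX_*$ and $\mu=bc/D$.

\begin{lem}\label{osc}
\textup{(a)} $J(\beta)=0$ unless $|a|,|b'|,|c'|,|e|\ll1/\delta$.

\textup{(b)} $J(\beta)$ is negligible unless $|\mu|\le\Lambda:=C^\eps T_*U_*/R_*^2$. If $bc=0$, it is negligible unless $|b'|\le C^\eps/T_*$ and $|c'|\le C^\eps/U_*$.

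\textup{(c)} $J(\beta)\ll\prod_\nu\min\big(1,|\mu_\nu(\tau^2\mu_\nu+4tu)|^{-1/2}\big)$.
\end{lem}

\begin{proof}
Put $x=X_*\xi$ in \eqref{J} and integrate over $\n y_1$. This gives
\begin{equation}\label{J2}
J(\beta)=\int_{K_\infty}A(\xi,a+c'\xi,b'+e\xi)\,\frac{(\n\xi)^{it}\,d\xi}{\n(a+c'\xi)^{iu}\,\n(b'+e\xi)^{it}}.
\end{equation}
The function $A$ has bounded derivatives and is supported in a fixed compact subset of $(K_\infty^\times)^3$. It depends on $\beta$ only through $c$ and $D$, and it vanishes unless $|c'|\ll1/\delta$.

The phase is a sum over the places. The partitions of unity and partial integrations below can therefore be performed in each variable independently, and the resulting bounds multiply. So we work at one place.

Let $B=\max(|a|,|b'|,|c'|,|e|)$. On the support, $|\xi|\asymp|a+c'\xi|\asymp|b'+e\xi|\asymp1$. Together with $D=e(a+c'\xi)-c'(b'+e\xi)$, this gives
\[
B\asymp1+|b'|\asymp1+|c'|\ll1/\delta,
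\]
which proves (a). The amplitude is supported in a disc of radius $O(1/B)$, and each derivative of it costs $O(B)$. The operator $\partial_\xi$ multiplies the oscillating factor by $i\Phi(\xi)$, where
\[
\Phi(\xi)=\frac{tb'}{\xi(b'+e\xi)}-\frac{uc'}{a+c'\xi}=\frac{P(\xi)}{\xi(a+c'\xi)(b'+e\xi)}
\]
and $P(\xi)=-uc'e\,\xi^2+(t-u)b'c'\xi+tab'$.

Suppose that one of $|tb'|$, $|uc'|$ exceeds $C^\eps$ times the sum of the other and $B$. Then $|\Phi|\gg C^\eps B$ within a distance $\asymp1/B$ of the support. By Cauchy's estimates for $1/\Phi$, each partial integration saves $C^\eps$. We may therefore assume
\[
|tb'|\le C^\eps(|uc'|+B),\qquad|uc'|\le C^\eps(|tb'|+B).
\]
It follows that $T_*|b'|\ll C^\eps U_*B$ and $U_*|c'|\ll C^\eps T_*B$. Use the first bound if $T\ge U$ and the second otherwise, and bound the other entry by $B$. This gives $|b'c'|\ll C^\eps B^2T_*U_*/M_*^2\ll\Lambda$. If $bc=0$, then $B\asymp1$, and the last display gives the rest of (b).

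For (c), note that $P$ has discriminant $\Delta=D^2\mu(\tau^2\mu+4tu)$. The trivial bound is $B^{-2}$, so we may assume that $\sigma_0:=|\Delta|^{-1/4}\le1/B$. Then $P$ has degree $1$ or $2$. If $\sigma$ denotes the distance from $\xi$ to the nearest root, then $|P(\xi)|\ge\frac12|\Delta|^{1/2}\sigma$.

Partition the integral smoothly into the range $\sigma\ll\sigma_0$ and dyadic ranges of $\sigma\ge\sigma_0$. A dyadic range has area $O(\sigma^2)$. Each partial integration on it gives a factor
\[
\ll\frac{B+1/\sigma}{|\Delta|^{1/2}\sigma}\ll\frac{\sigma_0}\sigma.
\]
After three partial integrations the total is $O(\sigma_0^2)$, which proves (c).
\end{proof}

For $0\ne\ell\in\oh$ with $|\ell|\le C^{O(1)}$, and $D\in K$ with $|D|\asymp1$, let $\mathcal M(\ell,D)$ be the set of $\beta$ of determinant $D$ such that $\ell\beta$ is integral and $ae\ne0$.

\begin{lem}\label{count}
We have
\[
\frac1{\n\ell}\sum_{\beta\in\mathcal M(\ell,D)}|J(\beta)|\ll C^\eps\Big(\frac1{\n\ell}+\frac{\n\ell\,(TU)^{1/2}}{R^{3/2}}+\frac1{UX}+\frac XT\Big).
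\]
The term $X/T$ can be dropped if the upper triangular matrices are omitted.
\end{lem}

\begin{proof}
We use two elementary facts. First, a nonzero element of $\oh$ has $O(C^\eps)$ factorizations into two integers of size at most $C^{O(1)}$. Second, a polydisc with radii $\sigma_\nu$ contains $O(1+\prod\sigma_\nu^2/\n\mathfrak l)$ points of a fractional ideal $\mathfrak l$. The term $1$ is not needed when counting nonzero points in a polydisc centred at $0$.

By Lemma \ref{osc}(a) only $C^{O(1)}$ matrices contribute, so we may impose the conditions in (b). If $bc=0$, there are $O(C^\eps)$ choices for $(a,e)$, and the number of choices for $(b,c)$ is
\[
\ll C^\eps\Big(1+\n\ell\,\frac XT+\frac{\n\ell}{UX}\Big).
\]
The middle term counts matrices with $c=0\ne b$. For all of these we use $J(\beta)\ll1$.

If $bc\ne0$, then $\mu$ lies in the fractional ideal $(\ell^2D)^{-1}$. It determines the nonzero products $bc$ and $ae$, and hence determines $\beta$ up to $O(C^\eps)$ choices. Sort the $\mu$ according to the least powers of two $E_\nu\ge1$ with $|\mu_\nu(\tau^2\mu_\nu+4tu)|\le E_\nu$.

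Suppose that $|t|,|u|\ge1$. One of $|\tau^2\mu_\nu|$ and $|\tau^2\mu_\nu+4tu|$ is at least $2|tu|$. So $\mu_\nu$ lies in one of two discs of radius $\sigma_\nu=\min(\Lambda,E_\nu/|tu|)$, and
\begin{equation}\label{local}
\sigma_\nu^2E_\nu^{-1/2}\le\Lambda^{3/2}|tu|^{-1/2}\ll C^\eps T_*U_*/R_*^3.
\end{equation}
If instead $\min(|t|,|u|)<1$, then $T_*U_*\ll V_*\le R_*$, and the same final bound holds with $\sigma_\nu=\Lambda$. By Lemma \ref{osc}(c), each of the $O(C^\eps)$ choices of $(E_\nu)$ contributes
\[
\ll C^\eps\Big(1+(\n\ell)^2\prod_\nu\sigma_\nu^2\Big)\prod_\nu E_\nu^{-1/2}\ll C^\eps\Big(1+\frac{(\n\ell)^2(TU)^{1/2}}{R^{3/2}}\Big).\qedhere
\]
\end{proof}

\subsection{The amplifier}

\begin{proof}[Proof of Proposition \ref{prop1}]
After multiplying $L$ by a constant we may assume that it is large. Consider the prime ideals of norm in $[L,2L]$ that lie in the principal ray class modulo $\q$. For each choose a generator $\varpi\equiv1\pmod{\q}$ with $|\varpi|\asymp L_*$. Let $\mathcal P$ be the set of these generators, so that $|\mathcal P|\gg L/\log L$. Choose the matrices in $\mathcal A(\varpi)$ with entries of size $L^{O(1)}$, and put
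\[
\mathcal S(F)=\frac1{|\mathcal P|}\sum_{\varpi\in\mathcal P}\sum_{\alpha\in\mathcal A(\varpi)}\lambda_\alpha\Theta(\alpha F).
\]

It suffices to prove the asserted bound for $\mathcal S(F)$. To see this, write $F^Y$ for the function \eqref{adm} with $W$ and $X$ fixed. By \eqref{relations},
\[
\Theta(F^Y)=\mathcal S(F^Y)-\frac1{|\mathcal P|}\sum_{\varpi\in\mathcal P}q^{-in\tau}\Theta(F^{Y/q^n}).
\]
Since $\Theta(F^Y)=0$ when $Y$ is below a fixed constant, this recursion ends after $O(\log C)$ steps.

Apply Lemma \ref{gram} to $\mathcal S(F)$. Let $\Sigma(\varpi_1,\varpi_2)$ be the part of the triple sum with $\alpha_j\in\mathcal A(\varpi_j)$. The matrices $\beta=\alpha_2^{-1}\gamma\alpha_1$ are congruent to the identity at the primes of $S$, so $ae\ne0$. Their determinant $D=(\varpi_1/\varpi_2)^n$ satisfies $|D|\asymp1$. Moreover
\begin{equation}\label{lattice}
\oh^2\alpha_2\beta=\oh^2\alpha_1.
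\end{equation}
Put $E=L^n(TU)^{1/2}R^{-3/2}$, and note that $1/(UX)\le(TU)^{-1/2}\ll1/L$.

Suppose that $\varpi_1=\varpi_2=\varpi$. Let $k\in[0,n]$ be minimal such that $\varpi^k\beta$ is integral. In the tree of lattices at $\varpi$, the vertices $\oh^2$ and $\oh^2\beta$ are at distance $2k$. The vertex \eqref{lattice} has distance $n$ from both, hence distance $n-k$ from their midpoint. This vertex and $\beta$ determine $(\alpha_1,\alpha_2,\gamma)$, so $\beta$ occurs at most $2q^{n-k}$ times. Lemma \ref{count} with $\ell=\varpi^k$, together with \eqref{XT}, gives
\begin{equation}\label{diag}
\Sigma(\varpi,\varpi)\ll C^\eps(1+E).
\end{equation}

Suppose that $\varpi_1\ne\varpi_2$. Localizing \eqref{lattice} at the two primes shows that each $\beta$ occurs at most once. We claim that
\begin{equation}\label{offdiag}
\Sigma(\varpi_1,\varpi_2)\ll C^\eps(L^{-1}+E).
\end{equation}
If $X/T\le C^\eps/L$, this is Lemma \ref{count} with $\ell=\varpi_2^n$. Otherwise it is enough to show that the upper triangular $\beta$ make a negligible contribution.

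These arise from $\gamma=\mat\epsilon{b_0}0{\epsilon^{-1}}$, for which $\kappa(\gamma)=1$. Let $k_j,b_j$ be the parameters of $\alpha_j$. Fix $\epsilon,k_1,k_2$. This fixes $a$ and $e$, and we may assume that $|a|\asymp1$. With $e_j=\varpi_j^{n-k_j}$ we have
\[
\varpi_2^nb=\epsilon e_2b_1-\epsilon^{-1}e_1b_2+e_1e_2b_0.
\]
Give the excluded values of $b_j$ the weight $0$. Then $\varpi_2^nb$ runs once through $\q$, and $\lambda_{\alpha_1}\overline{\lambda_{\alpha_2}}$ depends only on its class modulo $\varpi_1\varpi_2$. Since $c=0$, the factor $\tilde\rho$ in \eqref{J} does not depend on $b$. We may therefore sum over each class inside the integral, using Lemma \ref{poisson} with $\mathfrak l=a^{-1}\varpi_1\varpi_2^{1-n}\q$. That lemma applies because $n\ge3$ gives
\[
\n\mathfrak l\asymp L^{2-n}\le L^{-1}<C^{-\eps}X/T.
\]
This proves \eqref{offdiag}. Together with \eqref{diag} it yields $|\mathcal S(F)|^2\ll C^\eps R(L^{-1}+E)$, as required.
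\end{proof}

\subsection{Cancellation among the matrices}

\begin{proof}[Proof of Proposition \ref{prop2}]
The hypothesis implies $T\asymp U$. Take $R=T^{2/3-\eta}$, and let $\mathcal A$ consist of the identity matrix. By Lemma \ref{gram} it suffices to show that
\begin{equation}\label{goal}
\sum_{\gamma\in\Gamma}\kappa(\gamma)J(\gamma)\ll T^\eps.
\end{equation}

Lemma \ref{count} gives the bound $T^{3\eta/2+\eps}$. If $|c'_\nu|\le T^{-\eta}/\delta$ at some place, then $\Lambda$ may be replaced with $T^{-\eta}\Lambda$ at that place in \eqref{local}. Such $\gamma$ therefore contribute $O(T^\eps)$. Put $Q=T_*^{1/3}$. For the remaining $\gamma$, the support of \eqref{J2} forces
\[
|a|\asymp|e|\asymp|c'|=QT^{O(\eta)}.
\]
There are at most $Q^{2d}T^{O(\eta)}/X$ first columns $(a,c)$. Since $c\ne0$, there are none unless $X_*\ll1/\delta\ll T_*^{1/2}$.

Fix $(a,c)$, and hence $\kappa(\gamma)$. Then $z=e/c$ runs through a coset of $\q$, and $|z|\asymp X_*$. By a smooth partition of unity, restrict $z/X_*$ to a small ball on which $v=(acz)^{-1/2}$ is holomorphic. Substitute $a+cx=av\zeta$ in \eqref{J2}. Then
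\[
x=-\frac ac(1-v\zeta),\qquad x'=z(1-v/\zeta),\qquad d\xi=\n(av/c')\,d\zeta.
\]
Up to a factor of modulus one that is independent of $z$, we obtain
\[
J(\gamma)=\frac1{\n c'}\int A_1\Big(\frac z{X_*},\zeta\Big)(\n z)^{-it}\,\n\Big(\frac{1-v\zeta}{1-v/\zeta}\Big)^{it}\n(v\zeta)^{-i\tau}d\zeta.
\]
Here $A_1$ has bounded derivatives and is supported on $|\zeta|\asymp1$.

At each place the $\zeta$-derivative of the phase is
\[
-tv(1+\zeta^{-2})+O(QT^{O(\eta)}),\qquad\text{where }|tv|=Q^2T^{O(\eta)}.
\]
By partial integration as in Lemma \ref{osc}, we may insert a smooth cutoff, independent of $z$, that confines each $\zeta_\nu$ to within $T^{O(\eta)}/Q$ of $\pm i$. The remaining range of $\zeta$ has measure $Q^{-d}T^{O(\eta)}$. We now sum over $z$ inside the integral. The contribution to \eqref{goal} is
\begin{equation}\label{expsum}
\ll\frac{T^{O(\eta)}}X\sup_{a,c,\zeta}\Big|\sum_zA_1(z/X_*,\zeta)\exp\big(-it\,\phi(z/X_*)\big)\Big|,
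\end{equation}
where every derivative of positive order of $\phi(\xi)-\log\n\xi$ is $O(Q^{-1/2})=O(X_*^{-1/3})$.

Choose an integer $k$ with $X_*^{-3/2}\le|t|X_*^{-k}<X_*^{-1/2}$. Then $2\le k\le102$. The rational function $\Re\sum_\nu\xi_\nu^{-k}$ has gradient $\asymp1$ on our ball. So it has modulus at most $X_*^{-1/10}$ at only $O(XX_*^{-1/10})$ of the points $z/X_*$, and we discard these.

Fix a positive rational integer $q_0\in\q$ and split the other points into progressions with difference $q_0$. We obtain $O(X/X_*)$ progressions of length $O(X_*)$. Along each, the $k$-th derivative of the phase has constant sign and modulus between $\lambda$ and $O(X_*^{1/10}\lambda)$, where $\lambda\asymp|t|X_*^{-k-1/10}$. Put $N=2^{k-1}$. Van der Corput's estimate \cite[Theorem 5.13]{Ti} and partial summation bound the sum over one progression by
\[
\ll X_*^{1+\frac1{5N}}\lambda^{\frac1{2N-2}}+X_*^{1-\frac2N}\lambda^{-\frac1{2N-2}}\ll X_*^{1-\frac1{10N}}.
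\]
Thus \eqref{expsum} is $\ll T^{O(\eta)}X_*^{-1/(10N)}$. Since $X\ge T^{1/100}$, this is $O(1)$ for small $\eta$, and \eqref{goal} follows.
\end{proof}

\section{Bounds for the double Dirichlet series}

\subsection{Reduction to smooth sums}

We quote two facts from \cite[Theorem 1.4 and Section 2]{FHL}, in the form recorded in \cite[Proposition 4.1]{BGL}. The second is needed only for Theorem \ref{thm3}.

\begin{enumerate}
\item[(i)] The function $(s-1)(w-1)(s+w-1-1/n)Z_1(s,w;\psi,\psi')$ is entire on $\C^2$ and grows polynomially in vertical tubes.
\item[(ii)] $Z_1(s,w;\psi,\psi')$ is a finite sum of terms $\Upsilon(s,w)Z_1(1-s,1-w;\psi_1,\psi_2)$. On $\Re s,\Re w\le1/2$, each $\Upsilon$ is the product of a holomorphic function that is bounded in vertical tubes and the holomorphic function
\[
\left(\frac{\Gamma(1-s)\Gamma(1-w)\Gamma(n(1-s-w))\Gamma(s+w-1)}{\Gamma(s)\Gamma(w)\Gamma(n(s+w-1))\Gamma(1-s-w)}\right)^{d/2}.
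\]
\end{enumerate}

Return to $\Re s=\Re w=1/2$. Fix $\Omega\in C_c^\infty(\R_{>0})$ whose Mellin transform satisfies $\widehat\Omega(0)=1$. Define $\Omega_1,\Omega_2$ by
\[
\widehat\Omega_1(z)=\widehat\Omega(z)\frac{w+z-1}{w-1},\qquad\widehat\Omega_2(z)=\widehat\Omega(z)\frac{s+z-1}{s-1}.
\]
These functions have fixed compact support and uniformly bounded derivatives. Put
\begin{multline}\label{I}
I(Y_1,Y_2)=\frac1{(2\pi i)^2}\int_{(2)}\int_{(2)}\widehat\Omega_1(z_1)\widehat\Omega_2(z_2)\frac{p(i\tau+z_1+z_2)}{p(i\tau)}\\\times Z_1(s+z_2,w+z_1)\,Y_1^{z_1}Y_2^{z_2}\,dz_1\,dz_2.
\end{multline}

\begin{lem}\label{smooth}
We have $Z_1(s,w)\ll1+C^\eps\sup|I(Y_1,Y_2)|$, where $Y_1^{\pm1},Y_2^{\pm1}\le C^{O(1)}$. In this range
\[
I(Y_1,Y_2)\ll C^\eps\sup|\Theta(F)|.
\]
The supremum is over pairs of ray classes and admissible $F$ with $X=Y_2/Y_1$. The same bound holds with $s$ and $w$ interchanged in \eqref{adm} and $X=Y_1/Y_2$.
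\end{lem}

\begin{proof}
The three polar divisors in (i) are cancelled, so the integrand in \eqref{I} is entire. Moving the contours to $\Re z_j=\pm1$ gives $I\ll C^{O(1)}\prod_j\min(Y_j,1/Y_j)$. By Mellin inversion,
\[
Z_1(s,w)=\int_0^\infty\!\!\int_0^\infty I(Y_1,Y_2)\frac{dY_1\,dY_2}{Y_1Y_2},
\]
and the first assertion follows.

Now insert \eqref{Z} into \eqref{I}. The ideal $\g$ has weight $\n\g^{-1-in\tau}$ and replaces $Y_j$ with $Y_j'=Y_j/\n\g^n$. Only $Y_j'\gg1$ can contribute, so the sum over $\g$ costs $O(\log C)$. Split $(\A,\B)$ into ray classes and apply Lemma \ref{ideals}.

By the unit theorem there is a smooth compactly supported function $\omega$ on $K_\infty^\times/\R_{>0}$ with $\sum_{\epsilon\in\U}\omega(\epsilon x)=1$. It turns a sum over $\U^2\backslash\V$ into a sum over $\U\backslash\V$. Each pair of classes thus contributes a bounded multiple of $\Theta(F)$, where
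\[
F(\y)=(\n y_1)^{-w}(\n y_2)^{-s}\,\Omega_1\Big(\frac{c_1\n y_1}{Y_1'}\Big)\Omega_2\Big(\frac{c_2\n y_2}{Y_2'}\Big)\omega(x)
\]
with constants $c_1,c_2>0$. In polar coordinates, $\int F\,dy_2$ is a multiple of $\widehat\Omega_2(1-s)=0$. So $F$ is admissible with $X=Y_2/Y_1$. The last assertion holds because Lemma \ref{ideals} is symmetric in $y_1$ and $y_2$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

Either $Y_2/Y_1\ge(T/U)^{1/2}$ or $Y_1/Y_2\ge(U/T)^{1/2}$. Hence Lemma \ref{smooth} and Proposition \ref{prop1} give
\[
|Z_1(s,w)|^2\ll C^\eps\Big(\frac RL+L^n\Big(\frac{TU}R\Big)^{1/2}\Big)
\]
for all $V\le R\le M$ and $1\le L\le(TU)^{1/2}$. If $V^3\le TU$, take $R=(TU)^{1/3}$ and $L=1$. Otherwise take
\[
R=V,\qquad L=\Big(\frac{V^3}{TU}\Big)^{\frac1{2n+2}},
\]
which is allowed because $V\le TU$. This proves \eqref{main}. The inequality $V\le TU$ also gives $TUV^{2n-1}\le C^2$, and Theorem \ref{thm2} follows. Theorem \ref{thm1} is the case $T=1$, $U=V$.\qed

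\subsection{Proof of Theorem \ref{thm3}}

Let $\eta>0$ be small. If $V>T^\eta$, then $U\le TV$ implies $V\ge(TU)^{\eta/3}$, and Theorem \ref{thm2} suffices. So let $V\le T^\eta$, in which case $T\asymp U$. If $Y_2/Y_1$ or $Y_1/Y_2$ is at least $T^{1/100}$, Lemma \ref{smooth} and Proposition \ref{prop2} give $I(Y_1,Y_2)\ll T^{1/3-\eta/2+\eps}$. Assume now that both ratios are at most $T^{1/100}$.

De Faveri's large sieve \cite[Theorem 1.1]{dF}, with both lengths equal to $P$, states that
\[
\sum_{\n\A\le P}\Big|\sum_{\substack{\n\B\le P\\(\A,\B)=1}}\lambda_\B\chi_\A(\B)\Big|^2\ll P^{1+1/n+\eps}\sum_\B|\lambda_\B|^2.
\]
Here the $\lambda_\B$ are arbitrary complex numbers, and $\A,\B$ are $n$-th power free and prime to $S$.

Let $Z_1^P$ denote \eqref{Z} restricted to $\n(\A\g^n),\n(\B\g^n)\le P$. Write $\A=\A_1\A_2^n$ and $\B=\B_1\B_2^n$ with $\A_1,\B_1$ $n$-th power free. Apply Cauchy--Schwarz and the large sieve to the sum over $\A_1,\B_1$, and sum trivially over $\g,\A_2,\B_2$. Since $n\ge4$, we obtain
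\begin{equation}\label{trunc}
Z_1^P\ll P^{5/8+\eps}
\end{equation}
uniformly on the critical plane.

We use this in two ways. First, by the support of the $\Omega_j$, we may replace $Z_1$ in \eqref{I} with $Z_1^{P_1}$, where $P_1\asymp\max(Y_1,Y_2)$. Moving to $\Re z_j=0$ gives $I\ll P_1^{5/8+\eps}$.

Second, move the contours in \eqref{I} to $\Re z_j=-1$, apply (ii), and expand the Dirichlet series. For fixed $\Re z_1,\Re z_2\le0$, Stirling's formula gives
\[
\Upsilon(s+z_2,w+z_1)\ll(TV^{n-1})^{-\Re(z_1+z_2)}(1+|z_1|+|z_2|)^{O(1)}.
\]
Shifting one contour far to the left shows that the series may be truncated at
\[
P_2=T^{1+\eps}V^{n-1}/\min(Y_1,Y_2)
\]
with negligible error. Returning to $\Re z_j=0$ and using \eqref{trunc}, we get $I\ll1+P_2^{5/8+\eps}$.

Since $P_1P_2\ll T^{101/100+\eps}V^{n-1}$, the better of the two bounds is
\[
I\ll(T^{101/100}V^{n-1})^{5/16+\eps}\ll T^{8/25}
\]
for small $\eta$. As $8/25<1/3$, Lemma \ref{smooth} gives $Z_1(s,w)\ll T^{1/3-\eta/2+\eps}$. The theorem follows because $C\gg T^2$.\qed

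\end{document}
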